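\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optimally squeezed spin states at every polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the states of $N$ two-level atoms that minimize $\Delta S_z$ at a given polarization $X=2\langle S_x\rangle/N$, with no assumption on $\langle S_z\rangle$. For even $N$ the optimal state is unique, it is a ground state of $\lambda S_z^2-S_x$, and its variance is convex in $X^2$. For odd $N$ these ground states are optimal only above a single continuous bifurcation, located at $1-X_c\sim1/\ln N$. The minimum variance per atom is convex in $X$ and nonincreasing in $N$. These results prove properties that criteria for entanglement depth have taken from numerical evidence. We also obtain the exact constant in the Heisenberg limit for odd $N$.
\end{abstract}
\maketitle

\section{Introduction}

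The projection noise of $N$ two-level atoms can be lowered by entangling them into a squeezed state of their collective spin \cite{kitagawa}. In Ramsey spectroscopy the figure of merit is \cite{wineland}
\begin{equation}
\xi=\Delta S_\perp/|\langle{\bf S}\rangle| .
\end{equation}
Rojo \cite{rojo} showed that the states that make $\xi$ stationary are eigenstates of $\lambda S_z^2-S_x$. For large $N$ he found $\xi_{\rm min}\simeq\sqrt2/N$ for even $N$ and, numerically, $\xi_{\rm min}\simeq1.695/N$ for odd $N$. In that calculation $\langle S_z\rangle=0$, so the variance is linear in the state.

Without this restriction the problem is nonlinear. With $S=N/2$, it defines the function of S\o rensen and M\o lmer \cite{sm},
\begin{equation}
F_S(X)=\frac1S\min\left\{(\Delta S_z)^2:\ \langle S_x\rangle=SX\right\},\qquad 0\le X\le1 .
\end{equation}
The restriction matters already for $N=3$. The state $\cos\alpha\,|1/2\rangle+\sin\alpha\,|{-1/2}\rangle$ has $\Delta S_z=|\langle S_x\rangle|/2=|\sin2\alpha|/2$, whereas $\langle S_z\rangle=0$ forces $\Delta S_z\ge1/2$.

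The basic properties of $F_S$ have been inferred from computation. S\o rensen and M\o lmer observed that $\langle S_z\rangle=0$ at the optimum for integer $S$. For half-integer $S$ between $3/2$ and $100$ they found a bifurcation in the range $0.83<X<0.88$. They derived convexity only where $\langle S_z\rangle=0$. Their criterion for entanglement depth was extended by Hyllus {\it et al.} \cite{hyllus} and by Vitagliano {\it et al.} \cite{vitagliano}. The latter criterion needs $F_S$ to be convex in $X^2$, which was again observed numerically. Marty {\it et al.} \cite{marty} avoid such assumptions by computing a Legendre transform. Fadel and Gessner \cite{fadel} obtained an analytic bound that is sharp for integer $S$ as $X\to0$. Recent analytic results for odd $N$ \cite{kosior,zeng} concern the doublet $m=\pm1/2$, for which $\xi=2/(N+1)$.

Our results are stated in terms of the Hamiltonian
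\begin{equation}
H(\mu,c)=(S_z-c)^2-\mu S_x,\qquad \mu>0,\quad c\ \hbox{real},
\label{ham}
\end{equation}
which at $c=0$ is Rojo's, rescaled by $\mu=1/\lambda$.
\begin{enumerate}
\item[(i)] Let $N\ge2$ and $0<X<1$. Among all pure or mixed states of polarization $X$, the minimizers of $\Delta S_z$ are exactly the ground states of $H(\mu,\pm c(\mu))$. Here $c(\mu)\ge0$ is continuous, and $\mu=F_S'(X)$ increases continuously and strictly from $0$ to $\infty$. In particular $F_S$ is strictly convex.
\item[(ii)] For even $N$, $c(\mu)=0$ for all $\mu$, and $F_S$ is strictly convex in $X^2$.
\item[(iii)] For odd $N$ there is a threshold $0<\mu_c<\infty$ such that $0<c(\mu)<1/2$ for $\mu<\mu_c$ and $c(\mu)=0$ for $\mu\ge\mu_c$. At the threshold, as $N\to\infty$,
\begin{equation}
1-X_c\sim\frac1{\ln N},\qquad (\Delta S_z)^2\sim\frac{\ln N}{8},
\label{thr}
\end{equation}
where $\sim$ means that the ratio tends to one.
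\item[(iv)] $F_{S+1/2}(X)\le F_S(X)$ for all $S=1/2,1,3/2,\dots$
\item[(v)] For each odd $N$ the state that minimizes $\xi$ is unique up to rotations, and
\begin{equation}
\gamma(N+1)^2-1\le\xi_{\rm min}^{-2}\le\gamma(N+1)^2,\qquad \gamma=\max_{h>0}\frac{-b_1(h)}{h^2},
\label{gam}
\end{equation}
with $b_1$ the Mathieu characteristic value \cite{dlmf}.
\end{enumerate}
By Eq.~(\ref{thr}), the window reported in Ref.~\cite{sm} does not persist. At any fixed $X<1$, no eigenstate of $\lambda S_z^2-S_x$ minimizes the variance once the odd number $N$ is large enough. We do not settle whether $F_S$ is convex in $X^2$ for odd $N$ below $X_c$.

In Section \ref{secv} we prove (i), (ii), (iv) and the existence of a single threshold, using a monotonicity property derived in the Appendix. In Section \ref{secl} we prove (v) and Eq.~(\ref{thr}).

\section{Variational calculation}
\label{secv}

Let $E_S(\mu,c)$ be the lowest eigenvalue of (\ref{ham}) on the full space of $N$ spins. In the product basis the matrix is irreducible and its off-diagonal elements are nonpositive. By the Perron--Frobenius theorem the ground state is nondegenerate and positive, hence permutation symmetric:
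\[
|\mu,c\rangle=\sum_m\varphi_m|S,m\rangle,\qquad\varphi_m>0 .
\]
Flipping all spins shows that $E_S$ is even in $c$, and that $\varphi_m=\varphi_{-m}$ at $c=0$.

As in Ref.~\cite{marty}, we use that $(\Delta S_z)^2$ is the minimum over $c$ of $\langle(S_z-c)^2\rangle$, reached only at $c=\langle S_z\rangle$. Thus
\begin{equation}
e_S(\mu)\equiv\min_{\rm states}\left[(\Delta S_z)^2-\mu\langle S_x\rangle\right]=\min_cE_S(\mu,c).
\label{e}
\end{equation}
The minimizing states are exactly the $|\mu,c\rangle$ for which $c$ minimizes $E_S$, and they have $\langle S_z\rangle=c$. The main task is to find these values of $c$.

{\it An equation on the circle.} We use a known mapping of a spin onto a particle \cite{ulyanov,anglin}. Represent a state by
\[
\Phi(\theta)=\sum_m\frac{\varphi_m\,e^{im\theta}}{\sqrt{(S-m)!\,(S+m)!}},
\]
so that $S_z=-i\partial_\theta$ and $S_x=S\cos\theta-\sin\theta\,\partial_\theta$. With $\Phi=e^{ic\theta-(\mu/2)\cos\theta}\psi$, the eigenvalue equation of (\ref{ham}) becomes
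\begin{equation}
(L+i\mu c\sin\theta)\psi=E\psi,\qquad\psi(\theta+2\pi)=e^{2\pi i(S-c)}\psi(\theta),
\label{ode}
\end{equation}
where
\begin{equation}
L=-\partial_\theta^2+U,\qquad U=\frac{\mu^2}4\sin^2\theta-\mu\left(S+\frac12\right)\cos\theta .
\label{U}
\end{equation}
Let $\epsilon_S(\mu)$ be the lowest $2\pi$-periodic eigenvalue of $L$. It is defined for every real $S$.

We first identify $E_S(\mu,0)$. The functions $e^{(\mu/2)\cos\theta}e^{im\theta}$, $m=-S,\dots,S$, span an invariant subspace of the self-adjoint operator $L$, taken with periodic conditions for even $N$ and antiperiodic conditions for odd $N$. An eigenfunction that is not orthogonal to this subspace projects onto a spin eigenstate of the same energy and parity. For even $N$ the periodic ground state is positive and overlaps the function with $m=0$. Hence
\begin{equation}
E_S(\mu,0)=\epsilon_S(\mu)\qquad(\hbox{even }N).
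\label{even}
\end{equation}

For odd $N$ the antiperiodic problem splits into an even sector, $\psi'(0)=\psi(\pi)=0$, and an odd sector, $\psi(0)=\psi'(\pi)=0$. Their ground states are positive on $(0,\pi)$, so they overlap $e^{(\mu/2)\cos\theta}\cos(\theta/2)$ and $e^{(\mu/2)\cos\theta}\sin(\theta/2)$ respectively. Both energies therefore belong to the spin spectrum. Since the spin ground state is even and nondegenerate, $E_0\equiv E_S(\mu,0)$ is the lowest antiperiodic eigenvalue of $L$, and it lies strictly below the odd sector. The trial state $|1/2\rangle+|{-1/2}\rangle$ shows that $E_0<1/4$.

{\it Even $N$.} Multiply (\ref{ode}) by $\psi^*$, integrate over a period and take the real part. The boundary terms cancel and the term in $c$ drops out. Since $|\psi|$ is periodic, the diamagnetic inequality $|\psi'|\ge\big||\psi|'\big|$ gives
\begin{equation}
E_S(\mu,c)\ge\epsilon_S(\mu)\qquad(\hbox{all }N\hbox{ and }c).
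\label{dia}
\end{equation}
Equality requires $|\psi|$ to be the periodic ground state, which has no zeros, and the phase of $\psi$ to be constant. Equation (\ref{ode}) then forces $c=0$. By (\ref{even}), for even $N$ the only minimizer is $c(\mu)=0$, and $e_S=\epsilon_S$.

{\it Odd $N$.} Define $D(E,c)$ so that $D-2$ is the trace of the transfer matrix of the differential equation (\ref{ode}) over one period \cite{magnus}. An antiperiodic solution exists if and only if $D=0$. A solution with the boundary condition in (\ref{ode}) exists if and only if
\begin{equation}
W(E,c)\equiv D(E,c)-4\sin^2\pi c=0 .
\label{W}
\end{equation}
Every eigenvalue of (\ref{ham}) with spin $S$ satisfies (\ref{W}).

Conversely, a root of (\ref{W}) with $0\le c\le1/2$ and $E\le E_0$ is such an eigenvalue. Indeed, the corresponding $\Phi=\sum a_me^{im\theta}$ is smooth and antiperiodic, and for every half-integer $m$
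\[
(S+m+1)a_{m+1}=\frac2\mu\left[(m-c)^2-E\right]a_m+(m-S-1)a_{m-1}.
\]
For $m\ge S+1$ the bracket is positive, and the last coefficient is nonnegative and vanishes at $m=S+1$. If $a_{S+1}\neq0$, normalize it to one. All later $a_m$ are then positive and $a_{m+1}/a_m\to\infty$, which contradicts smoothness. So $a_m=0$ for $m>S$. The same argument applies to $m<-S$, and $\Phi$ is a spin state.

The key step is a factorization of $D$. As a function of complex $c$, $D$ is entire of order at most $1/2$, and the reflection $\theta\to-\theta$ shows that it is even. Let $E<E_0$. At a zero of $D$, the antiperiodic solution satisfies
\[
\langle\psi,(L-E)\psi\rangle+i\mu c\,\langle\psi,\sin\theta\,\psi\rangle=0 .
\]
The first term is positive, so $c$ is imaginary and nonzero. Zeros exist, because the compact self-adjoint operator $(L-E)^{-1/2}\sin\theta\,(L-E)^{-1/2}$ has a nonzero eigenvalue. Hadamard's theorem gives
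\begin{equation}
D(E,c)=D(E,0)\prod_j\left(1+c^2/\zeta_j^2\right),\qquad\zeta_j>0 .
\label{had}
\end{equation}
Here $D(E,0)>0$, since it has no zeros below $E_0$ and tends to $+\infty$ as $E\to-\infty$.

Thus $D$ is a power series in $u=c^2$ with nonnegative coefficients. By continuity this also holds at $E=E_0$, where $D(E_0,0)=0$. The derivative of $\sin^2(\pi\sqrt u)$ is $\pi^2\sin(2\pi c)/(2\pi c)$, which decreases strictly for $0\le c\le1/2$. We conclude that {\it for $E\le E_0$, $W$ is strictly convex in $u$ on $[0,1/4]$}.

Now take $E=e_S$. If $W(e_S,c)<0$ for some $c\in[0,1/2]$, there would be a root of (\ref{W}), and hence a spin eigenvalue, below $e_S$. Therefore $W(e_S,c)\ge0$ on this interval, and by strict convexity it has at most one zero there.

In particular $D(e_S,1/2)\ge4$. The function $D(e_S,c)$ is not constant, by (\ref{had}) if $e_S<E_0$ and by $D(E_0,0)=0$ otherwise. Hence $\partial_uD>0$ for $u>0$, and $D>4$ for $c>1/2$, which excludes minimizers there. A zero at $c=1/2$ would have $\partial_uW=\partial_uD>0$ and would make $W$ negative just below it. So $E_S$ has exactly one nonnegative minimizer $c(\mu)$, and $c(\mu)<1/2$.

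This minimizer vanishes if and only if
\begin{equation}
R(\mu)\equiv\frac{1}{4\pi^2}\,\partial_uD(E_0,c)\Big|_{u=0}\ge1 .
\label{crit}
\end{equation}
Indeed, if $c(\mu)=0$ then $W(E_0,c)\ge0=W(E_0,0)$ on $[0,1/2]$, which gives (\ref{crit}). Conversely, (\ref{crit}) and strict convexity give $W(E_0,c)>0$ on $(0,1/2]$, and then for all $c>0$ because $D$ is nondecreasing. So $E_S(\mu,c)\ne E_0$ for $c>0$. As $E_S$ is continuous and diverges for $c\to\infty$, it exceeds $E_0$ for all $c>0$.

We prove in the Appendix that $R$ is continuous and strictly increasing. For small $\mu$ we have $E_S(\mu,1/2)\le0<E_0$, so $R<1$. For large $\mu$ the gap of (\ref{ham}) is of order $\mu$, and second-order perturbation theory gives $\partial_c^2E_S=2-O(1/\mu)$ uniformly for $|c|\le1/2$. Then $c(\mu)=0$ and $R\ge1$. There is therefore a single threshold, fixed by $R(\mu_c)=1$.

{\it The optimal states.} For either parity $c(\mu)$ is bounded and unique, hence continuous. So is the polarization $X(\mu)$ of $|\mu,c(\mu)\rangle$. From $e_S\le0$ and the uncertainty relation $\langle S_x\rangle\le2S\Delta S_z$ we get $X\le4S\mu$. Comparison with the fully polarized state gives $1-X\le1/(2\mu)$.

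Suppose that $X(\mu)=X(\mu')$ with $\mu\ne\mu'$. The two states then have the same variance, so one state minimizes (\ref{e}) for both multipliers. It is an eigenstate of $H(\mu,c)$ and of $H(\mu',c)$, with $c=\langle S_z\rangle$, and hence of $(S_z-c)^2$. This is impossible for $N\ge2$, since all $\varphi_m>0$.

Thus $X(\mu)$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$. The states of least variance at $X(\mu)$ are the minimizers of (\ref{e}), and
\begin{equation}
F_S(X)=\sup_{\mu>0}\left[\frac{e_S(\mu)}S+\mu X\right],\qquad F_S'(X(\mu))=\mu .
\label{leg}
\end{equation}
This proves (i). The first formula also holds for $F_{1/2}=X^2/2$.

{\it Convexity in $X^2$.} We use the Lee--Yang theorem of Suzuki and Fisher \cite{sf}. For spins $1/2$ with Hamiltonian $-\sum_{i<j}\sum_aJ^a_{ij}s_i^as_j^a-\mu S_x$ and $J^x_{ij}\ge\max(|J^y_{ij}|,|J^z_{ij}|)$, it states that the partition function $Z(\mu)$ vanishes only for imaginary $\mu$. The use of such zeros to bound susceptibilities goes back to Newman \cite{newman}; see Ref.~\cite{miyao} for a recent quantum application.

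The theorem does not cover $H(\mu,0)$, but it covers
\[
H(\mu,0)-{\bf S}^2=-S_x^2-S_y^2-\mu S_x ,
\]
whose ground energy is $E_S(\mu,0)-S(S+1)$. Here $Z$ is even and of exponential type, so $Z(\mu)=Z(0)\prod_j(1+\mu^2/\nu_j^2)$ with real $\nu_j$. Hence $\ln Z$ is concave in $\mu^2$. In the limit of zero temperature we obtain, for every $N$,
\begin{equation}
E_S(\mu,0)\ \hbox{is strictly convex in}\ \mu^2 .
\label{ly}
\end{equation}
The convexity is strict because the function is analytic for $\mu>0$ and behaves as $-S\mu$ at infinity.

The derivative with respect to $\mu^2$ is $-\langle S_x\rangle/(2\mu)$. For even $N$ it follows that $dF_S/d(X^2)=\mu/(2X)$ is strictly increasing, which completes (ii). The tangent at $\mu=0$, found by second-order perturbation theory, also gives
\begin{equation}
-e_S(\mu)\le\mu^2S(S+1)/2\qquad(\hbox{even }N).
\label{tan}
\end{equation}

{\it Adding one atom.} By (\ref{leg}), statement (iv) follows from
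\begin{equation}
e_{S+1/2}(\mu)\le(1+1/N)\,e_S(\mu).
\label{ord}
\end{equation}
The eigenvalue $\epsilon_S$ is a minimum of affine functions of $S$, so it is concave in $S$. Also $\epsilon_0=0$, with ground state $e^{(\mu/2)\cos\theta}$. Hence $\epsilon_S/S$ is nonincreasing. For odd $N$, Eq.~(\ref{ord}) then follows from (\ref{dia}) and (\ref{even}).

For even $N$ we use a standard comparison. Let $T$ be a real symmetric tridiagonal matrix with diagonal elements $d_j>0$ and off-diagonal elements $t_j$. If $T$ is not positive definite, neither is any such matrix whose ratios $t_j^2/(d_jd_{j+1})$ are at least as large. To see this, rescale both matrices to unit diagonal and nonpositive off-diagonal elements, and use a nonnegative lowest eigenvector of the first as a trial vector for the second.

Suppose first that $\mu\ge1/2$. Write $e_S=N(1/4-\mu/2-\eta)$, where $\eta>0$ because the fully polarized state is not an eigenstate. In the basis $S_x=S-n$, the ground state involves only even $n$. In that sector $H(\mu,0)-e_S$ is tridiagonal, with
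\[
d_n=\left(\eta+\frac n2\right)(N-\alpha_n),\qquad\alpha_n=\frac{n(n-2\mu)}{n+2\eta},
\]
\[
t_n^2=\frac1{16}(n+1)(n+2)(N-n)(N-n-1).
\]
At fixed $\eta$, the ratio $t_n^2/(d_nd_{n+2})$ depends on $N$ only through
\[
\frac{N-n}{N-\alpha_n}\cdot\frac{N-n-1}{N-\alpha_{n+2}} .
\]
Since $\alpha_n\le n$ and $\alpha_{n+2}\le n+1$, neither factor decreases when $N\to N+1$. The comparison gives $E_{S+1/2}(\mu,0)\le(N+1)(1/4-\mu/2-\eta)$, and (\ref{ord}) follows.

Suppose now that $\mu\le1/2$, and put $w=-e_S>0$. Then
\[
w\le\frac{N(N-1)}{3N+1}.
\]
For $N=2,4$ this follows from (\ref{tan}), and for $N\ge6$ from $w\le\mu S\le N/4$. In the $S_z$ basis, $H(\mu,0)+w$ has diagonal $m^2+w$. Replacing $w$ by $(1+1/N)w$ multiplies $d_md_{m+1}$ by at most
\[
\left(1+\frac1N\right)\left(1+\frac{w}{N(1+w)}\right)\le\frac{N+3}{N+1}\equiv\kappa^2 .
\]
The comparison gives $E_S(\kappa\mu,0)\le-(1+1/N)w$.

Give the amplitudes $\varphi_m$ of $|\kappa\mu,0\rangle$ to the states $|S+1/2,m+1/2\rangle$. This preserves the variance. It multiplies the contribution of the pair $(m,m+1)$ to $\langle S_x\rangle$ by $\sqrt{1+1/x}$, with $x=S+m+1$. The mirror pair $(-m-1,-m)$ has the same weight, with $x$ replaced by $N+1-x$. Since $\sqrt{1+1/x}$ is convex, $\langle S_x\rangle$ grows by a factor of at least $\kappa$. Thus $e_{S+1/2}(\mu)\le E_S(\kappa\mu,0)$, which completes the proof of (iv).

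{\it Entanglement depth.} Consider a mixture of product states of groups of at most $k$ atoms. By (\ref{ord}), a group of $n\le k$ atoms obeys $(\Delta S_z)^2-\mu\langle S_x\rangle\ge(n/k)\,e_{k/2}(\mu)$. The variance is additive over products and concave under mixing, so (\ref{leg}) gives
\begin{equation}
(\Delta S_z)^2\ge\frac N2F_{k/2}\!\left(\frac{2|\langle S_x\rangle|}N\right).
\label{depth}
\end{equation}
This establishes the criterion of Refs.~\cite{sm,hyllus} for every $k$, without numerical input.

For odd $k$ it improves the bound $N\xi^2\ge2/(k+2)$ of Ref.~\cite{fadel}. The optimal states of $k$ atoms have positive amplitudes, so $\langle S_x^2-S_y^2\rangle={\rm Re}\,\langle S_+^2\rangle\ge0$. With $S_z^2\ge1/4$ this gives $\langle S_y^2\rangle\le K\equiv(k^2+2k-1)/8$. The uncertainty relation yields $(\Delta S_z)^2\ge\langle S_x\rangle^2/4K$, and (\ref{depth}) implies
\begin{equation}
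N\xi^2\ge\frac{2k}{k^2+2k-1}\qquad(\hbox{odd }k).
\end{equation}
The constant is sharp. As $\mu\to0$ the states $|\mu,\pm1/2\rangle$ of $k$ atoms have $\langle S_x\rangle\sim2\mu K$ and $(\Delta S_z)^2\sim\mu^2K$, and a product with equally many groups of each sign approaches equality.

\section{Results for large $N$}
\label{secl}

In this section $N$ is odd and $q=\mu(N+1)/2$. The lowest antiperiodic eigenvalue of $-\partial_\theta^2-q\cos\theta$ is $b_1(2q)/4$. The remaining term in (\ref{U}) lies between $0$ and $\mu^2/4$, so
\begin{equation}
b_1(2q)\le4E_0\le b_1(2q)+\mu^2 .
\label{mat}
\end{equation}

{\it The minimum of $\xi$.} With the mean spin along $x$ and $S_\perp=S_z$,
\[
\xi^{-2}=\frac{\langle S_x\rangle^2}{\langle S_z^2\rangle}=\max_{\mu>0}\frac{-4\langle H(\mu,0)\rangle}{\mu^2}.
\]
The states $|\mu,0\rangle$ have their mean spin along $x$. Therefore
\begin{equation}
\xi_{\rm min}^{-2}=\max_{\mu>0}\frac{-4E_0(\mu)}{\mu^2},
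\label{ximin}
\end{equation}
and every optimal state is, in these axes, the ground state at a maximizing $\mu$.

The maximum exists, because the ratio tends to $-\infty$ as $\mu\to0$ and to $0^+$ as $\mu\to\infty$. It is reached only once: by (\ref{ly}), the nonnegative function $4E_0+\xi_{\rm min}^{-2}\mu^2$ is strictly convex in $\mu^2$ and cannot vanish twice. Inserting (\ref{mat}) in (\ref{ximin}) gives (\ref{gam}), which proves (v).

The bounds (\ref{gam}) fix $\xi_{\rm min}$ to relative order $N^{-2}$. The first three levels of the continued fraction
\[
b_1=1-h-\cfrac{h^2}{9-b_1-\cfrac{h^2}{25-b_1-\cdots}}
\]
give $\gamma\simeq0.348$ at $h\simeq1.9$. This identifies the numerical constant $1.695$ of Ref.~\cite{rojo} as $\gamma^{-1/2}$.

{\it The threshold.} Put $P=U-E_0$. Let $y_1,y_2,z_1,z_2$ be the solutions of $y''=Py$ whose value and slope are
\[
y_1:(1,0),\quad y_2:(0,1)\quad\hbox{at }\theta=0;\qquad z_1:(1,0),\quad z_2:(0,-1)\quad\hbox{at }\theta=\pi .
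\]
We show in the Appendix that all four are positive on $(0,\pi)$, that $p\equiv y_1y_2\le\theta$, and that
\begin{equation}
R=\frac{2\mu^2}{\pi^2}\int_0^\pi d\theta'\,\sin\theta'\,z_1(\theta')z_2(\theta')\int_0^{\theta'}d\theta\,\sin\theta\,p(\theta).
\label{R}
\end{equation}

Let $N\to\infty$ with $\sqrt{2q}=a\ln N$ and $a>0$ fixed, so that $\mu\to0$. From (\ref{mat}) and $b_1(h)=-2h+2\sqrt h+O(1)$ \cite{dlmf},
\begin{equation}
E_0=-q+\sqrt{q/2}+O(1).
\label{asy}
\end{equation}
Thus $P/q\to1-\cos\theta$ uniformly. Fix a small $\delta>0$.

For an upper bound on $R$, let $\omega^2=q(1+\delta-\cos\theta)$, so that $|P|\le\omega^2$ for large $N$. The function $\rho=\omega|z_i|+|z_i'|$ obeys $|\rho'|\le(\omega+|\omega'|/\omega)\rho$. Hence $z_i\le C_\delta\exp\int_0^\pi\omega\,d\theta$ on $[0,\pi]$.

For a lower bound, note that $P>0$ on $[\delta,\pi]$ for large $N$, so $z_i$ is decreasing there. Across a subinterval of length $l$ on which $P\ge A^2$, it grows toward the left by a factor of at least $\cosh Al$. On the subinterval ending at $\pi$, $z_2$ reaches at least $A^{-1}\sinh Al$. Taking a fixed partition of $[2\delta,\pi]$, and refining it after the limit, gives
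\[
\liminf\ q^{-1/2}\ln z_i(\theta')\ge\int_{2\delta}^\pi\sqrt{1-\cos\theta}\,d\theta
\]
uniformly for $\theta'\in[\delta,2\delta]$. Also $|P|\le3q$ implies $p\ge\theta/2$ for $\theta\le1/(4\sqrt q)$. For these $\theta'$, the inner integral in (\ref{R}) is therefore at least a constant times $q^{-3/2}$.

Letting $\delta\to0$ and using $\int_0^\pi\sqrt{1-\cos\theta}\,d\theta=2\sqrt2$, we find
\[
\ln R=2\ln\mu+[4+o(1)]\sqrt{2q}=[4a-2+o(1)]\ln N .
\]
Since $R$ is increasing, the threshold satisfies $\sqrt{2q_c}\sim\frac12\ln N$.

Finally, $f(q)=E_0+q$ is concave in $q$, and (\ref{asy}) holds uniformly on $[q_c/2,2q_c]$. Bounding the derivative by difference quotients gives $f'(q_c)\sim1/(2\sqrt{2q_c})$. By the Hellmann--Feynman theorem,
\[
1-X=f'+O(1/N),\qquad(\Delta S_z)^2=f-qf' .
\]
At $q=q_c$ these give Eq.~(\ref{thr}).

\section*{Appendix}

Here we derive (\ref{R}) and prove that $R$ is strictly increasing. Its continuity is evident from (\ref{R}).

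The function $y_1$ is the even antiperiodic ground state. It is positive on $[0,\pi)$ and vanishes at $\pi$, and $z_2=y_1/|y_1'(\pi)|$. A zero of $z_1$ in $[0,\pi)$, or of $y_2$ in $(0,\pi]$, would give a trial function of energy $E_0$ in the odd sector, which is impossible. So both are positive on these intervals, and their Wronskian gives $y_2'(\pi)=z_1(0)>0$.

{\it The integral formula.} Under the perturbation $i\mu c\sin\theta$, the simple antiperiodic eigenvalue $E_0$ moves to $E_0+Bc^2+O(c^4)$, where
\[
B=\mu^2\,\frac{\langle y_1\sin\theta,(L-E_0)^{-1}y_1\sin\theta\rangle}{\langle y_1,y_1\rangle}.
\]
The scalar products are taken on $(0,\pi)$. The resolvent acts in the odd sector, where its kernel is $y_2(\theta_<)z_1(\theta_>)/y_2'(\pi)$. Since $D$ vanishes along this eigenvalue, $\partial_uD=-B\,\partial_ED$ at $(E_0,0)$.

For an even potential, $D(E,0)=4y_1(\pi)y_2'(\pi)$, with the solutions taken at energy $E$ \cite{magnus}. Green's identity gives $y_1'(\pi)\,\partial_Ey_1(\pi)=\langle y_1,y_1\rangle$ at $E_0$. Hence
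\[
\partial_ED=-4y_2'(\pi)\langle y_1,y_1\rangle/|y_1'(\pi)| ,
\]
and (\ref{R}) follows.

It remains to show that, at each $\theta\in(0,\pi)$, $z_1$ and $z_2$ are nondecreasing in $\mu$ and $\mu^2p$ is strictly increasing. A dot will denote $\mu\,d/d\mu$, including the dependence through $E_0$.

{\it Monotonicity of $z_1$ and $z_2$.} We have
\[
\dot P=\frac{\mu^2}2\sin^2\theta-\mu\left(S+\frac12\right)\cos\theta+\mu\langle S_x\rangle .
\]
This is concave in $\cos\theta$, negative at $\theta=0$ and positive at $\pi$. It therefore changes sign once, at some $\theta_1$. The Hellmann--Feynman theorem gives $\int_0^\pi\dot Pz_2^2=0$, so $\int_\theta^\pi\dot Pz_2^2\ge0$ for all $\theta$.

Since $(z_1/z_2)'=1/z_2^2>0$, we have $\dot Pz_1^2\ge C\dot Pz_2^2$, with $C$ the value of $(z_1/z_2)^2$ at $\theta_1$. So $\int_\theta^\pi\dot Pz_1^2\ge0$ as well. For $i=1,2$,
\[
\left(\frac{\dot z_i}{z_i}\right)'=-\frac1{z_i^2}\int_\theta^\pi\dot Pz_i^2\le0 ,
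\]
and $\dot z_i/z_i\to0$ at $\pi$. Hence $\dot z_i\ge0$.

{\it Signs of $y_1'$ and $y_2'$.} We have $P(0)<0$, because $U$ is smallest at $0$. If $U'\le0$ at a point of $(0,\pi)$, then $-\mu\cos\theta\ge2S+1$ there, so $U\ge2>E_0$. It follows that there is a $\theta_0\in(0,\pi]$ with $P<0$ and $U'>0$ on $(0,\theta_0)$, and $P>0$ on $(\theta_0,\pi)$. Both $y_1'$ and $y_2'$ decrease up to $\theta_0$ and increase afterwards.

From $y_1'(0)=0$ and $y_1'(\pi)<0$ we get $y_1'<0$ on $(0,\pi]$. The minimum of $y_2'$ is $y_2'(\theta_0)$, which we know to be positive if $\theta_0=\pi$. Otherwise, integrating $(Py_1y_2-y_1'y_2')'=U'p$ gives
\[
-y_1'(\theta_0)\,y_2'(\theta_0)=\int_0^{\theta_0}U'p>0 .
\]
So $y_2'>0$ throughout. Let $\ell=-y_1'/y_1$, which is positive on $(0,\pi)$. The Wronskian $y_1y_2'-y_1'y_2=1$ gives
\begin{equation}
\ell p=1-y_1y_2'<1,\qquad p'=1-2\ell p
\label{lp}
\end{equation}
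on that interval. In particular $p\le\theta$.

{\it The inequality $\dot\ell\le\ell$.} Put $\sigma=(\mu/2)\sin\theta$ and $v=E_0+\mu\langle S_x\rangle=\langle S_z^2\rangle>0$, so that $\dot P-P=\sigma^2+v$. The Riccati equation $\ell'=\ell^2-P$ gives
\begin{equation}
\left[y_1^2(\ell-\dot\ell)\right]'=-y_1^2\,g,\qquad g\equiv\ell^2-\sigma^2-v .
\label{g}
\end{equation}
We have $g(0)<0$, and $g\to+\infty$ at $\pi$. At any zero of $g$, the Riccati equation gives
\[
\frac{g'}{2\ell}=v+E_0+\mu\cos\theta\left(S+\frac12-\frac{\sigma}{2\sqrt{\sigma^2+v}}\right).
\]
The factor in parentheses is positive, decreasing on $[0,\pi/2]$ and increasing on $[\pi/2,\pi]$. The right side is therefore strictly decreasing on $[0,\pi]$.

If $g$ passed from a positive to a negative value, it would have a zero with $g'\le0$ and a later zero with $g'\ge0$, which is impossible. So $g$ changes sign only once. By (\ref{g}), the function
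\[
y_1^2(\ell-\dot\ell)=-y_1y_1'+y_1\dot y_1'-\dot y_1y_1'
\]
first rises and then falls. It vanishes at $0$, where $y_1'=\dot y_1'=0$, and at $\pi$, where $y_1=\dot y_1=0$. Hence $\dot\ell\le\ell$.

{\it Monotonicity of $\mu^2p$.} Let $r=\dot p+2p=\mu^{-1}d(\mu^2p)/d\mu$. By (\ref{lp}),
\[
r'+2\ell r=2(1-\dot\ell p)\ge2(1-\ell p)>0,\qquad r(0)=0 .
\]
Thus $r>0$ on $(0,\pi)$, and $R$ is strictly increasing by (\ref{R}).

\end{document}
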